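\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{enumitem}

\DeclareMathOperator{\mad}{mad}
\newcommand{\cI}{\mathcal I}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}

\title{Partitioning sparse graphs into an independent set and a forest with forbidden subtrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cT$ be any family of trees whose smallest member has $k\ge2$ edges. We determine the largest $M$ such that every graph with maximum average degree at most $M$ can be partitioned into an independent set and a forest containing no member of $\cT$. It equals $3-\frac1{k-2/g}$ for odd $k$ and $3-\frac1{k-1/g}$ for even $k$, where $g\in\{3,5,\dots,\infty\}$ is an explicit parameter of $\cT$. In particular, for $d\ge2$, maximum average degree at most $3-\frac1{d+1}$ guarantees a forest of maximum degree at most $d$ whose trees have at most $d+2$ vertices. We also partition every planar graph of girth at least $7$ into an independent set and a forest of maximum degree at most $3$, which is best possible.
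\end{abstract}

\section{Introduction}

Graphs are finite and simple. We write $e(G)$ for the number of edges of $G$. The \emph{maximum average degree} $\mad(G)$ is the largest value of $2e(H)/|V(H)|$ over the non-empty subgraphs $H$ of $G$. For a class $\mathcal G$, an \emph{$(\cI,\mathcal G)$-partition} of $G$ splits $V(G)$ into an independent set $I$ and a set $F$ with $G[F]\in\mathcal G$. Given a family $\cT$ of trees, a graph is \emph{$\cT$-free} if it has no subgraph isomorphic to a member of $\cT$. We use three classes:
\begin{itemize}
\item $\Delta_d$, the graphs of maximum degree at most $d$;
\item $\cF_d$, the forests in $\Delta_d$;
\item $\cF(\cT)$, the $\cT$-free forests, so that $\cF_d=\cF(\{K_{1,d+1}\})$.
\end{itemize}

Dross, Montassier and Pinlou~\cite{DMP} found an $(\cI,\cF_d)$-partition when $\mad(G)<3-\frac2{d+2}$, and also when $d\ge3$ and $\mad(G)<3-\frac1d$. Chen, Yu and Wang~\cite{CYW} weakened the hypothesis to $\mad(G)\le3-\frac1{d+1}$ for all $d\ge2$, and Yancey~\cite{Y} extended their theorem to two forests of bounded degree. By the work of Borodin and Kostochka~\cite{BK}, this bound is sharp even for $(\cI,\Delta_d)$-partitions. These results do not bound the order of the trees. Cranston and Yancey obtained the sharp condition for that problem; the case $k=2$ is from~\cite{BK1}.

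\begin{theo}[Cranston and Yancey~\cite{CY}]\label{t-CY}
For $k\ge2$, let $f(k)=3-\frac3{3k-2}$ if $k$ is odd and $f(k)=3-\frac3{3k-1}$ if $k$ is even. Every graph $G$ with $\mad(G)\le f(k)$ can be partitioned into an independent set and a forest whose components have at most $k$ vertices.
\end{theo}

Thus the threshold is known when one forbids a star, and when one forbids all trees of a given size. We determine it for every family.

For rooted trees $R$ and $R'$, let $R+R'$ be the tree obtained by joining their roots with an edge. We write $R\subseteq R'$ if $R$ embeds in $R'$ with root mapped to root. Let $\cT$ be a non-empty family of trees, and let $k\ge2$ be the least number of edges of a member. A \emph{blocking cycle} is a cyclic sequence $R_1,\dots,R_\ell$ of rooted trees, not necessarily distinct, such that:
\begin{itemize}
\item $\ell$ is odd and at least $3$;
\item no tree $R_i+R_{i+1}$ is $\cT$-free (indices modulo $\ell$);
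\item $\sum_i e(R_i)=\lceil \ell(k-1)/2\rceil$.
\end{itemize}
Let $g$ be the least length of a blocking cycle, with $g=\infty$ if there is none, and put
\[
\kappa(\cT)=\begin{cases}k-2/g&\text{if $k$ is odd,}\\ k-1/g&\text{if $k$ is even.}\end{cases}
\]
Our main results are the following two theorems.

\begin{theo}\label{t-main}
Every graph $G$ with $\mad(G)\le3-\frac1{\kappa(\cT)}$ has an $(\cI,\cF(\cT))$-partition.
\end{theo}

\begin{theo}\label{t-sharp}
For every $M>3-\frac1{\kappa(\cT)}$, there is a graph $G$ with $\mad(G)<M$ such that $G-I$ contains a member of $\cT$ for every independent set $I$.
\end{theo}

In a blocking cycle, each sum $e(R_i)+e(R_{i+1})$ is at least $k-1$. By the third condition, all these sums equal $k-1$, except for a single sum equal to $k$ when $k$ is even. Since $\ell$ is odd, the sizes are determined.

\begin{obs}\label{o-size}
A blocking cycle can be numbered so that $e(R_i)=\lceil\frac{k-1}2\rceil$ for odd $i$ and $e(R_i)=\lfloor\frac{k-1}2\rfloor$ for even $i$. Then $R_i+R_{i+1}\in\cT$ for $1\le i<\ell$.
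\end{obs}

Call a tree \emph{balanced} if it has the form $R+R'$ with $0\le e(R')-e(R)\le1$, and \emph{nearly symmetric} if moreover we can take $R\subseteq R'$. If no member of $\cT$ with $k$ edges is balanced, then $g=\infty$. If one is nearly symmetric, then $(R',R,R')$ shows that $g=3$. Forbidding the unbalanced trees with $d+1$ edges and all trees with $d+2$ edges gives the following strengthening of the bounds of~\cite{DMP,CYW} quoted above.

\begin{cor}\label{c-degree}
Let $d\ge2$. Every graph $G$ with $\mad(G)\le3-\frac1{d+1}$ has an $(\cI,\cF_d)$-partition in which every tree has at most $d+2$ vertices, and every tree with $d+2$ vertices is balanced.
\end{cor}

By Theorem~\ref{t-sharp}, neither the bound on $\mad(G)$ nor the number $d+2$ can be improved. For a single forbidden tree we obtain a dichotomy.

\begin{cor}\label{c-tree}
Let $T$ be a tree with $k\ge2$ edges. The threshold for $(\cI,\cF(\{T\}))$-partitions is $f(k)$ if $T$ is nearly symmetric, and $3-\frac1k$ otherwise.
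\end{cor}

\begin{proof}
It suffices to show that $T$ is nearly symmetric if there is a blocking cycle. Number it as in Observation~\ref{o-size}, and let $i$ be even. If $k$ is odd, then only one edge splits $T$ into parts of equal size, so $R_{i-1}\cong R_{i+1}$. If $k$ is even, then both $R_{i-1}$ and $R_{i+1}$ arise by rooting $T$ at its unique centroid and deleting a branch isomorphic to $R_i$, so again $R_{i-1}\cong R_{i+1}$. Hence $R_\ell\cong R_1$, and $T$ is $R_1+R_1$ with at most one leaf deleted.
\end{proof}

For general families every odd $g\ge3$ occurs: take $g$ distinct rooted trees $R_i$ of the same size, and forbid the trees $R_i+R_{i+1}$. Table~\ref{tab} summarises the thresholds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|}\hline
Condition on the forest & Threshold & Reference\\\hline
Degree at most $d$ ($d\ge2$) & $3-\frac1{d+1}$ & \cite{BK,CYW}\\
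Trees of order at most $k$ & $f(k)$ & \cite{BK1,CY}\\
Degree at most $d$ ($d\ge2$) and order at most $d+2$ & $3-\frac1{d+1}$ & Corollary~\ref{c-degree}\\
One forbidden tree with $k$ edges & $f(k)$ or $3-\frac1k$ & Corollary~\ref{c-tree}\\
Any forbidden family $\cT$ & $3-\frac1{\kappa(\cT)}$ & Theorems~\ref{t-main}, \ref{t-sharp}\\\hline
\end{tabular}
\caption{Sharp bounds on the maximum average degree.}\label{tab}
\end{table}

For planar graphs of girth at least $7$, the results of~\cite{DMP} and~\cite{CYW} give an $(\cI,\cF_5)$-partition and an $(\cI,\cF_4)$-partition respectively. Maximum average degree alone cannot give more, but a finer count does.

\begin{theo}\label{t-planar}
Every planar graph of girth at least $7$ has an $(\cI,\cF_3)$-partition.
\end{theo}

Both numbers are optimal. Montassier and Ochem~\cite{MO} constructed a planar graph of girth $7$ with no $(\cI,\Delta_2)$-partition, and asked about $(\cI,\Delta_3)$-partitions. At girth $6$ no degree bound suffices~\cite{BIMOR}.

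We use the potential method, with weights standing for deleted vertices, as in~\cite{BK,CYW,CY,Y}. In particular, Lemma~\ref{l-gap} adapts the gap lemma of~\cite{Y}. Our use of Hall's theorem is close in spirit to the orientation argument of~\cite{DMP}, and the construction for Theorem~\ref{t-sharp} generalises the chains of~\cite{BK1,CY}.

\section{Proof of Theorem~\ref{t-main}}

Write $\kappa=\kappa(\cT)$, $\delta=k-\kappa$ and $h=\lfloor k/2\rfloor$. If $g=3$, then $3-1/\kappa=f(k)$ and Theorem~\ref{t-CY} applies. So we assume $g>3$, whence $0\le\delta\le\frac25$. All trees with two, three or four edges are nearly symmetric, except $K_{1,3}$ and $K_{1,4}$. Therefore $k\ge3$, and
\begin{equation}\label{e-small}
\text{if $k\le4$, then $K_{1,k}$ is the only member of $\cT$ with $k$ edges, and $\delta=0$.}
\end{equation}

A \emph{configuration} is a graph $G$ whose vertices are split into a set $S$ and a set of \emph{anchors}, with the following data. Each $v\in S$ carries a rooted tree $R_v$, and its \emph{weight} is $w(v)=e(R_v)$. Each anchor $a$ has exactly one neighbour, which lies in $S$, and has an integer \emph{capacity} $c(a)\ge0$. The degree $d(v)$ counts anchors, and a \emph{$j$-vertex} is a vertex of $S$ of degree $j$.

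A \emph{colouring} is a partition $(I,F)$ of the vertices with $I$ independent. The \emph{expansion} of a component of $G[F]$ is obtained by identifying each of its vertices $v\in S$ with the root of a copy of $R_v$. The configuration is \emph{solvable} if we can choose, for each anchor $a$, a rooted tree $R_a$ with at most $c(a)$ edges so that the following holds. Every choice of colours for the anchors extends to a colouring in which each component of $G[F]$ is a tree that
\begin{itemize}
\item either has no anchor and has a $\cT$-free expansion,
\item or has exactly one anchor $a$, and its expansion $R$, rooted at $a$, satisfies $R\subseteq R_a$.
\end{itemize}
It is important that the trees $R_a$ are fixed before the anchors are coloured.

For an anchor $a$, let $\pi(a)=\min\{2c(a),\kappa-1\}$. The \emph{potential} of $X\subseteq S$ is
\[
\rho(X)=\sum_{v\in X}\bigl(3\kappa-1-2w(v)\bigr)-2\kappa\,e(G[X])-\sum_{a}\bigl(2\kappa-\pi(a)\bigr),
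\]
where $a$ ranges over the anchors adjacent to $X$. Note that $2\kappa-\pi(a)=\max\{2\kappa-2c(a),\kappa+1\}$. With no anchors and all weights zero, the hypothesis of Theorem~\ref{t-main} says that $\rho\ge0$. So it is enough to prove the next lemma.

\begin{lemm}\label{l-main}
A configuration in which $\rho(X)>-2$ for all $X\subseteq S$ is solvable.
\end{lemm}

Let $G$ be a counterexample with $|S|$ minimum. Then $G[S]$ is connected. We will use two operations on a vertex $v\in S$ with $w(v)<k$. For each of them, if the new configuration is solvable, then so is the old one.
\begin{itemize}
\item If $d(v)=1$, we may \emph{prune} $v$: delete it, together with its anchor if it has one. Afterwards $v$ receives the colour opposite to that of its neighbour.
\item If $d(v)=2$, we may \emph{fold} $v$: delete it, and for each neighbour $u\in S$ replace $R_u$ by $R_u+R_v$, keeping the root of $R_u$. An anchor adjacent to $v$ must have capacity at least $w(v)+1$. It is deleted, and its tree consists of a root joined to $R_v$. Afterwards $v$ goes in $I$ if both its neighbours are in $F$, and in $F$ otherwise.
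\end{itemize}

Suppose that $S=\{v\}$. Since $\rho(S)>-2$, there are at most two anchors. If there is none, put $v$ in $I$. If there is one, then $w(v)<\kappa$ and we prune $v$. If there are two, then $w(v)<\kappa$, and each anchor $a$ satisfies $-2<\rho(S)\le2c(a)-2w(v)-2$, so we fold $v$. Hence $|S|\ge2$.

\begin{lemm}\label{l-gap}
Every non-empty proper subset $X$ of $S$ has $\rho(X)>\kappa-1$.
\end{lemm}

\begin{proof}
Choose such an $X$ of least potential, and suppose that $\rho(X)\le\kappa-1$. Let $j=\lceil\rho(X)/2\rceil\ge0$, and take an edge $zx$ with $z\in X$ and $x\in S\setminus X$.

Form $G_1$ from $S\setminus X$ and its anchors, replacing each edge to $X$ by an edge to a new anchor. The anchor replacing $zx$ has capacity $j$, and the other new anchors have capacity $0$. In $G_1$, a proper subset $Y$ of $S\setminus X$ has potential at least $\rho(X\cup Y)-\rho(X)\ge0$. The whole set has potential $\rho(S)-\rho(X)+\min\{2j,\kappa-1\}\ge\rho(S)$. So $G_1$ is solvable. Let $R$ be the tree chosen for the anchor replacing $zx$.

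Form $G_2$ from $X$ and its anchors, and enlarge $R_z$ by identifying its root with that of $R$. Non-empty subsets of $X$ now have potential at least $\rho(X)-2j>-2$, so $G_2$ is solvable.

Given colours for the anchors of $G$, colour $G_2$. Give each new anchor the colour of the vertex of $X$ that it replaces, and colour $G_1$. The only edge between $X$ and $S\setminus X$ that can lie in $G[F]$ is $zx$. If it does, then the part attached to $z$ through it has no anchor of $G$, and its expansion embeds in $R$. Thus $G$ is solvable, a contradiction.
\end{proof}

Call a $2$-vertex \emph{light} if it has weight $h-1$.

\begin{lemm}\label{l-local}
The following statements hold.
\begin{enumerate}[label=(\alph*)]
\item Every vertex of $S$ has degree at least $2$, and no $2$-vertex is adjacent to an anchor.
\item Every $2$-vertex has weight at least $h-1$. If $k$ is odd and $\delta=0$, then no vertex is light.
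\item A $2$-vertex adjacent to a light vertex has weight at least $k-h$. In particular, the light vertices form an independent set.
\item If $k$ is odd, then a $3$-vertex of weight $0$ has at most one light neighbour.
\end{enumerate}
\end{lemm}

\begin{proof}
Since $\kappa-1-2h>-2$, Lemma~\ref{l-gap} shows that
\begin{equation}\label{e-free}
\text{a proper subset of $S$ keeps potential above $-2$ if its weight grows by at most $h$.}
\end{equation}

(a) From $\rho(\{v\})>\kappa-1$ we get $w(v)<k$, so a $1$-vertex could be pruned. If $v$ is adjacent to an anchor $a$, the same inequality gives $w(v)+1\le\min\{c(a),h\}$. If moreover $d(v)=2$, we fold $v$ and apply~\eqref{e-free}.

(b) Suppose that a $2$-vertex $v$ has $2w(v)\le\kappa-3$, and fold it. Sets containing at most one neighbour of $v$ are covered by~\eqref{e-free}. A set $X$ containing both has new potential $\rho(X\cup\{v\})+\kappa-3-2w(v)>-2$. This contradicts minimality. So $2w(v)>\kappa-3$, which gives both claims.

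(c) Otherwise, fold the light vertex, prune the other vertex, and apply~\eqref{e-free}.

(d) Let $u$ be such a vertex, with light neighbours $v,v'$ and third neighbour $y$. Fold $v$ and $v'$, and then prune $u$, whose weight is now $2h=k-1$. By~\eqref{e-free}, we need only consider a set $X$ containing the other neighbours of both $v$ and $v'$. Let $\rho'(X)=\rho(X)-4h$ be its new potential, and let $Y=X\cup\{u,v,v'\}$. If $y\in S\setminus X$, then $Y\ne S$ and $\rho'(X)=\rho(Y)-\kappa-1>-2$. Otherwise the edge $uy$ subtracts at least $\kappa+1$ more from $\rho(Y)$, so $\rho'(X)\ge\rho(Y)>-2$. This contradicts minimality.
\end{proof}

A \emph{junction} is a $2$-vertex of weight $k-h$ or a $3$-vertex of weight $k-2h$, all of whose neighbours are light. The components of the subgraph induced by the light vertices and junctions are the \emph{links}. The components of the rest of $G$, anchors included, are the \emph{clusters}. An edge from a link to a cluster is a \emph{leg}, and its vertex in the cluster is its \emph{end}. The other vertex of a leg is light, so no end is an anchor. An \emph{$F$-leg} is a leg whose end is in $F$.

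\begin{lemm}\label{l-link}
Every link is a tree. Any choice of colours for its ends extends to the link so that the expansions inside the link have fewer than $k$ edges, and the following holds. If the number of $F$-legs is not one, then no leg lies in $G[F]$. If it is one, then the link attaches a single light vertex to the end of that leg.
\end{lemm}

In the last case we say that the link \emph{loads} this end. A load adds $h$ edges to an expansion.

\begin{proof}
Suppose that a link contains a cycle. Delete the junctions of the cycle and all their neighbours, and colour the rest by minimality. Put these junctions in $F$. Put a deleted light vertex in $I$ if both its neighbours were deleted, and otherwise give it the colour opposite to that of its remaining neighbour. No new component of $G[F]$ meets the rest of the graph, and each has an expansion with at most $k-h$ edges. So $G$ is solvable, a contradiction.

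Now let $L'$ consist of the vertices of the link that lie on a path between two $F$-legs. In $L'$, put junctions in $F$ and light vertices in $I$. Outside $L'$, do the opposite. A junction in $L'$ has at least two neighbours in $I$, so its expansion has at most $k-h$ edges. The other claims are immediate.
\end{proof}

Counting edges shows that a link with $m$ junctions of degree $3$ and $b$ junctions of degree $2$ has $m+2$ legs and $2m+b+1$ light vertices. The parameter $g$ enters through the next lemma.

\begin{lemm}\label{l-cycle}
Let the vertices of a cycle of length $\ell$ carry rooted trees, each with fewer than $k$ edges, and with $\lceil\ell(k-1)/2\rceil$ edges in total. If $\ell$ is even or $\ell<g$, then the cycle has a colouring whose expansions are $\cT$-free trees.
\end{lemm}

\begin{proof}
If $\ell$ is even, alternate the colours. Otherwise the trees do not form a blocking cycle, so $R_u+R_v$ is $\cT$-free for some edge $uv$. Put $u$ and $v$ in $F$, and alternate elsewhere.
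\end{proof}

Give each $v\in S$ the charge $\mu(v)=3\kappa-1-2w(v)-\kappa d(v)$, and each anchor $a$ the charge $\mu(a)=\pi(a)-\kappa\le-1$. The total charge is $\rho(S)>-2$. A $2$-vertex has charge $\kappa-1-2w(v)$, and a $3$-vertex has charge $-1-2w(v)$.

\subsection*{Discharging procedure for odd $k$}

Here $k=2h+1$. Each light vertex gives $1-\delta/2$ to each neighbour, and ends with charge $0$. Let $H$ be $G$ with the light vertices deleted. By Lemma~\ref{l-local}, the vertices of $H$ are as follows.
\begin{center}
\begin{tabular}{|l|c|c|}\hline
Vertex & Final charge & Degree in $H$\\\hline
junction & $\le0$ & $0$\\
$2$-vertex of weight $h$ & $-\delta$ & $2$\\
$3$-vertex of weight $0$, one light neighbour & $-\delta/2$ & $2$\\\hline
$3$-vertex of weight $0$, no light neighbour & $-1$ & $3$\\
$2$-vertex of weight $h+1$, one light neighbour & $\le-1$ & $1$\\
$3$-vertex of weight $1$, two light neighbours & $\le-1$ & $1$\\
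anchor & $\le-1$ & $1$\\\hline
any other vertex & $\le-2$ & \\\hline
\end{tabular}
\end{center}
For the last row, a vertex of degree at least $4$ ends with at most $3-k-\delta\le-2$ if $k\ge5$. If $k=3$, then there are no light vertices by~\eqref{e-small}, and it ends with at most $-4$.

The total charge exceeds $-2$. So the last row does not occur, and at most one vertex belongs to the middle group. A graph cannot have exactly one vertex of odd degree, so that group is empty too. Thus there are no anchors, and every cluster is a cycle. Each vertex of a cluster either has weight $h$ and no leg, or has weight $0$ and one leg.

Colour each cluster of even length, or of length less than $g$, by Lemma~\ref{l-cycle}, treating each end as if its light neighbour were attached to it. If this colours all the clusters, then Lemma~\ref{l-link} shows that $G$ is solvable.

So some cluster $K$ has odd length at least $g$, and $\delta=2/g>0$. The clusters have fewer than $4/\delta=2g$ vertices altogether, so $K$ is unique. It contains an end $x$, since otherwise its charge would be at most $-\delta g=-2$. Let $L$ be the link at $x$, and let $x'\ne x$ be another end of $L$.

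There are two colourings of $K$ with a single monochromatic edge that lies in $F$ and is incident with $x$. Every vertex of $K$ is in $F$ in at least one of them. Use one of them, with $x'\in F$ if $x'\in K$. If $x'$ is in another cluster, recolour that cluster so that $x'\in F$ and at most one edge is monochromatic, that edge being incident with $x'$. Now colour the links by Lemma~\ref{l-link}. Since $L$ has two $F$-legs, neither $x$ nor $x'$ is loaded. Hence the expansions meeting these clusters have at most $h+1<k$ edges. So $G$ is solvable, a contradiction.

\subsection*{Discharging procedure for even $k$}

Here $k=2h$, and $\kappa\ge4$ by~\eqref{e-small}. Light vertices have charge $1-\delta$, and all other vertices have charge at most $-1$. Since $|S|\ge2$, there is at least one link.

Call a $2$-vertex of weight $h$ \emph{heavy}, and a $3$-vertex of weight $0$ \emph{plain}. Each link sends charge $1$ along each of its legs. In the notation above, it ends with at most $(2m+b+1)-m-b-(m+2)=-1$. A cluster $K$ ends with
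\[
2|V(K)|-2e(K)-\sum_{v\in V(K)}\eta(v),\qquad\text{where }\eta(v)=2-d(v)-\mu(v).
\]
We have $\eta=0$ for plain vertices and $\eta\ge1$ for heavy vertices. We have $\eta\ge2$ for $3$-vertices of weight $1$ and for anchors of capacity at least $2$. Every other vertex of a cluster has $\eta\ge3$. This leads to three kinds of cluster.
\begin{itemize}
\item An \emph{ordinary} cluster is a tree consisting of plain vertices and $b\le2$ heavy vertices. It ends with charge at most $\gamma(K):=2-b$. It has at least two vertices, since otherwise it would be a junction.
\item A \emph{special} cluster either is unicyclic with all vertices plain, or is a tree whose only non-plain vertex is a $3$-vertex of weight $1$ or an anchor of capacity at least $2$. It ends with charge at most $\gamma(K):=0$.
\item Every other cluster is \emph{poor}, and ends with charge at most $-1$.
\end{itemize}
Extend $\gamma$ additively to sets of clusters, and let $\Gamma$ be its sum over all ordinary clusters. Since the total charge exceeds $-2$,
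\begin{equation}\label{e-count}
\#\{\text{links}\}+\#\{\text{poor clusters}\}\le\Gamma+1.
\end{equation}

An \emph{assignment} of a set $\cL$ of links to a set $\cK$ of ordinary clusters chooses one leg of each link of $\cL$. The chosen legs must end in clusters of $\cK$, with at most $\gamma(K)$ of them in each cluster $K$. The end of the chosen leg is the \emph{head} of the link.

\begin{lemm}\label{l-assign}
Suppose that $\cL$ is assigned to $\cK$, and that the clusters outside $\cK$ are coloured. In each cluster of $\cK$, prescribe at most one vertex, which must be the end of an unchosen leg. Then $\cK$ and $\cL$ can be coloured so that prescribed vertices are in $F$, the links of $\cL$ load only their heads, and all expansions within $\cK\cup\cL$ are $\cT$-free trees.
\end{lemm}

\begin{proof}
Give a vertex of $K\in\cK$ one \emph{token} if it is heavy, and one token for each chosen leg ending at it. There are at most two tokens in $K$. We put each vertex in $I$, put it in $F$, or declare it \emph{flexible}.

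\emph{Case 1: some vertex $r$ has two tokens.} Then $r$ has exactly one neighbour $y$ in $K$, and it is not prescribed. Make $r$ flexible, put $y$ in $F$, and root $K-r$ at $y$. Working downwards, put a vertex in $F$ if it is prescribed or its parent is in $I$, and in $I$ otherwise.

\emph{Case 2: no vertex has two tokens.} Root $K$ at its prescribed vertex, or arbitrarily if there is none, and put the root in $F$. Working downwards, put a vertex in $F$ if its parent is flexible or in $I$. If its parent is in $F$, make it flexible if it is a head, and put it in $I$ otherwise.

In both cases every head is flexible or in $F$, and the neighbours in $K$ of a flexible vertex are in $F$. Start with all flexible vertices in $I$. While some link of $\cL$ has an $F$-leg but has its head in $I$, move that head to $F$. Then colour the links of $\cL$ by Lemma~\ref{l-link}.

A link can now load only its head. A link that caused its head to move has at least two $F$-legs, so it loads nothing. Thus each token contributes at most $h$ edges to an expansion, and one token of each flexible vertex contributes nothing.

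In Case 1, the component of $y$ lies in a path $ryx$ or $ry$, with at most $h$ edges attached at $r$. The other components have at most one edge. In Case 2, every edge of $K$ inside $F$ meets a flexible vertex, and flexible vertices have degree at most $2$ in $K$. So a component with zero, one or two flexible vertices has an expansion with at most $h$, $h+2$ or $4$ edges respectively.

Every expansion therefore has at most $h+2$ edges, and one with exactly $h+2$ edges has a vertex of degree $2$ (namely $y$ or a flexible vertex). If $h\ge3$, then $h+2<k$. If $h=2$, we conclude by~\eqref{e-small}.
\end{proof}

\begin{lemm}\label{l-hall}
Every non-empty set $\cK$ of clusters with $\gamma>0$ is adjacent to more than $\gamma(\cK)$ links.
\end{lemm}

\begin{proof}
Take a minimal set $\cK$ for which this fails, and let $\cL$ be its set of adjacent links. Suppose that some $\cL'\subseteq\cL$ has neighbourhood $\cK'$ in $\cK$ with $|\cL'|>\gamma(\cK')$. Then $\cK\setminus\cK'$ is adjacent to fewer than $\gamma(\cK\setminus\cK')$ links, contrary to minimality. By Hall's theorem, $\cL$ can therefore be assigned to $\cK$. Delete the vertices of $\cK$ and $\cL$, colour the rest by the minimality of $G$, and apply Lemma~\ref{l-assign}. This shows that $G$ is solvable, a contradiction.
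\end{proof}

There is at least one link, so~\eqref{e-count} and Lemma~\ref{l-hall} show that there are exactly $\Gamma+1$ links and no poor clusters.

Suppose that a link $L_0$ has ends in two different clusters, and prescribe these two ends. By Lemma~\ref{l-hall} and Hall's theorem, the other $\Gamma$ links can be assigned to the ordinary clusters. We colour each special cluster as follows.
\begin{itemize}
\item If it has no anchor, properly $2$-colour a spanning tree, with the prescribed vertex (if any) in $F$. If the remaining edge exists and lies in $I$, move one of its vertices to $F$.
\item If it has an anchor, extend the colour of the anchor to a proper $2$-colouring, and then put the prescribed vertex (if any) in $F$.
\end{itemize}
The resulting expansions are trees with at most two edges. The one at an anchor $a\in F$ does not depend on the colours of other anchors, so it can serve as $R_a$. Apply Lemma~\ref{l-assign}, and finally colour $L_0$, which has two $F$-legs. Then $G$ is solvable, a contradiction.

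Since $G$ is connected, there is thus a single cluster $K$. Suppose that $K$ is special, so that there is just one link. Properly $2$-colour a spanning tree of $K$, respecting the colour of the anchor if there is one, and putting a vertex of the remaining edge in $F$ if $K$ is unicyclic. After the link is coloured, each expansion has at most $h+1<k$ edges, and nothing is attached to the anchor. This is a contradiction.

So $K$ is ordinary, and the heavy vertices of $K$ and the links number three in total. Both proper $2$-colourings of $K$ must fail to extend. In each of them, some vertex in $F$ is therefore heavy and loaded, or plain and loaded twice. Call this vertex $x$ in the first colouring and $x'$ in the second. Both are leaves of $K$.

Take the first colouring and move $x'$ to $F$. Exactly one edge of $K$ now lies in $F$. Every link adjacent to $x'$ loaded $x'$ in the second colouring, so all its legs are now $F$-legs and it loads nothing. If $x'$ is plain, there are two such links. Then every expansion has at most $h+1$ edges, a contradiction.

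Hence $x'$ is heavy, and by symmetry so is $x$. There is only one link, and it loads nothing in the colouring just described. That colouring succeeds unless $x$ and $x'$ are adjacent. Thus $K$ is the edge $xx'$, and the link is a path. So $G$ is a cycle of odd length $\ell$, with $\frac{\ell+1}2$ heavy and $\frac{\ell-1}2$ light vertices. Its total weight is $\lceil\ell(k-1)/2\rceil$, and $\rho(S)=-1-\delta\ell>-2$ gives $\ell<g$. By Lemma~\ref{l-cycle}, $G$ is solvable. This contradiction proves Lemma~\ref{l-main} and Theorem~\ref{t-main}.

\section{Proof of Theorem~\ref{t-sharp}}

Say that $G$ \emph{forces} $\cT$ if $G-I$ contains a member of $\cT$ for every independent set $I$. Let $\kappa\ge\frac53$ be a real number. For a vertex set $X$ spanning $e(X)$ edges, put $\rho(X)=(3\kappa-1)|X|-2\kappa e(X)$.

A \emph{$\kappa$-gadget} for $\cT$ is a connected graph $J$ with at most one cycle, together with a set $P$ of vertices that includes a leaf, such that:
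\begin{enumerate}[label=(\roman*)]
\item $J-I$ contains a member of $\cT$ for every independent set $I$ disjoint from $P$;
\item the function $\sigma(X)=\rho(X)-(\kappa+1)|X\cap P|$ equals $-2$ on $V(J)$, and is non-negative on proper subsets.
\end{enumerate}

\begin{lemm}\label{l-chain}
Suppose that $\cT$ has a $\kappa$-gadget $J$. Let $T'$ be a member of $\cT$ with one leaf deleted, and suppose that a graph $G_0$ with $\mad(G_0)\le3-1/\kappa$ forces $\{T'\}$. Then for every $M>3-1/\kappa$, some graph $G$ with $\mad(G)<M$ forces $\cT$.
\end{lemm}

\begin{proof}
Let $u\in P$ be a leaf of $J$, let $t$ be its neighbour, and let $N$ be large. To build $G$, attach the following chain to each vertex $z_0$ of $G_0$. Take copies $J_1,\dots,J_{N-1}$ of $J-u$ and a copy $J_N$ of $J$, and let $z_i$ be the copy of $t$ in $J_i$. Join each copy of a vertex of $P$ in $J_i$ to $z_{i-1}$ by a new path of length two. \emph{Stage $i$} consists of $J_i$ and the middle vertices and edges of these paths.

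Suppose that $I$ is independent and $G-I$ is $\cT$-free. Find a copy of $T'$ in $G_0-I$, and consider the chain at the vertex where the leaf is missing. All middle vertices of stage $1$ lie in $I$. If this holds at stage $i$, then $I$ avoids the copy of $P$ in $J_i$. For $i<N$, a middle vertex of stage $i+1$ outside $I$ could then play the role of $u$, contrary to (i). So the property holds at stage $N$, which also contradicts (i). Hence $G$ forces $\cT$.

Let $X\subseteq V(G)$, and split $\rho(X)$ into the contributions of $G_0$ and of the stages. That of $G_0$ is non-negative. A middle vertex in $X$, with its edges, contributes $-\kappa-1$ if both its neighbours are in $X$, and a positive amount otherwise. So stage $i$ contributes at least $\sigma(X\cap V(J_i))$. This is non-negative, except that it is $-2$ when $i=N$ and $V(J_N)\subseteq X$.

If $z_i\in X$ and $z_{i-1}\notin X$, then stage $i$ contributes at least $\rho(X\cap V(J_i))\ge3(\kappa-1)\ge2$, because $J$ has at most one cycle. Thus each chain contributes at least $-2$, and it contributes a negative amount only if $z_1,\dots,z_N\in X$. It follows that $\rho(X)\ge-2|X|/N$, so $\mad(G)\le3-\frac1\kappa+\frac2{\kappa N}<M$.
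\end{proof}

A tree $T$ with $k\ge2$ edges, with $P=V(T)$, is a $k$-gadget for $\{T\}$. Indeed, $\sigma(X)\ge2(k-|X|)$ for non-empty $X$, with equality for $V(T)$. A triangle has maximum average degree $2$ and forces a single edge. By Lemma~\ref{l-chain} and induction on $k$, every tree with $k\ge1$ edges is forced by a graph with maximum average degree less than $M$, for each $M>3-1/k$. This proves Theorem~\ref{t-sharp} when $g=\infty$.

Now let $g$ be finite and $\kappa=\kappa(\cT)$. Since $\kappa>k-1$, the previous paragraph provides $G_0$, and it remains to find a gadget. Take a blocking cycle $R_1,\dots,R_g$, join its roots in a cycle to form $J$, and let $P$ be the set of non-root vertices. Then $2|P|=(\kappa-1)g+2$. Every independent set misses two consecutive roots, which gives (i).

For (ii) it suffices to consider a connected set $X$, say with $m$ roots and $p$ vertices of $P$. If $m=g$, then $\sigma(X)=(\kappa-1)g-2p=2(|P|-p)-2$, as required. If $m<g$, then $\sigma(X)=(\kappa-1)m+2\kappa-2p$. In this case $X$ misses at least $g-m-1$ consecutive trees $R_i$. Pairing them shows that they have at least $(g-m-2)(\kappa-1)/2$ edges in total. Hence $2p\le(\kappa-1)(m+2)+2$, and $\sigma(X)\ge0$. Lemma~\ref{l-chain} now gives Theorem~\ref{t-sharp}.

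\section{Proof of Theorem~\ref{t-planar}}

We use a potential that depends on degrees. Let $r(0)=4$, $r(1)=6$, $r(2)=8$, $r(3)=9$, and $r(i)=10$ for $i\ge4$. Writing $x^+=\max\{x,0\}$, we have
\begin{equation}\label{e-r}
0\le r(i+j)-r(i)\le2\min\{j,(4-i)^+\}\qquad(i,j\ge0).
\end{equation}

A \emph{frame} is a planar graph of girth at least $7$ with a vertex partition $(S,A)$, integer weights $w\ge0$ on $S$, and integer capacities $c\ge0$ on $A$. Let $d_X(v)$ be the number of neighbours of $v$ in $X$. For $X\subseteq S$, let $e_X$ be the number of edges inside $X\cup A$ that meet $X$, and put
\[
\varphi(X)=\sum_{v\in X}\Bigl(r\bigl(d_{X\cup A}(v)+w(v)\bigr)-2w(v)\Bigr)+2\sum_{a\in A}\min\{c(a),d_X(a)\}-6e_X.
\]

A vertex $v\in S$ is \emph{removable} if $d(v)=0$, or if $d(v)\le2$ and $d(v)+w(v)\le4$. When a vertex of degree $2$ is removed, each neighbour in $S$ gains one unit of weight and each neighbour in $A$ loses one unit of capacity. Other removals change no weight or capacity. To \emph{dismantle} the frame is to remove all of $S$, one removable vertex at a time, with no capacity becoming negative.

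For $Z\subseteq S$, the \emph{outer frame} has partition $(S\setminus Z,A\cup Z)$. In it, $a\in A$ has capacity $(c(a)-d_Z(a))^+$, and $z\in Z$ has capacity $(4-d_{Z\cup A}(z)-w(z))^+$. By~\eqref{e-r}, its potential $\varphi_Z$ satisfies
\begin{equation}\label{e-outer}
\varphi_Z(X)\ge\varphi(X\cup Z)-\varphi(Z).
\end{equation}

\begin{lemm}\label{l-frame}
A frame with $\varphi(X)\ge-1$ for all $X\subseteq S$ can be dismantled.
\end{lemm}

\begin{proof}
Take a counterexample with $|S|$ minimum. We first show that every non-empty proper subset of $S$ has potential at least $1$. Otherwise choose such a set $Z$ of least potential, so that $\varphi(Z)\le0$. By~\eqref{e-outer} and minimality, the outer frame can be dismantled. So can the frame induced by $Z\cup A$ with capacities $\min\{c(a),d_Z(a)\}$, whose potential is still $\varphi$. Perform the two sequences in this order. A vertex of $Z$ that gains weight in the first sequence has degree plus weight at most $4$ at its end, and this sum never increases. So the second sequence remains legal, a contradiction.

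Suppose that $v$ is removable. If $d(v)\le1$, remove it and use minimality. Let $d(v)=2$. No neighbour of $v$ is a vertex of $A$ with capacity $0$. Indeed, this would give $\varphi(\{v\})\le0$ if the other neighbour is in $S$, and $\varphi(\{v\})\le-2$ if it is in $A$. Remove $v$, and let $X\subseteq S\setminus\{v\}$ be non-empty. If $X\cup A$ contains at most one neighbour of $v$, then the new potential of $X$ is at least $\varphi(X)-2\ge-1$. If it contains both, then the new potential is
\[
\varphi(X\cup\{v\})+8-r(2+w(v))+2w(v)\ge\varphi(X\cup\{v\})\ge-1.
\]
This contradicts minimality, so no vertex is removable.

Now
\[
\varphi(S)\le\sum_{v\in S}\Bigl(r\bigl(d(v)+w(v)\bigr)-2w(v)-3d(v)-d_A(v)\Bigr).
\]
The term of $v$ is at most $-d_A(v)$ if $d(v)\ge3$. If $d(v)\in\{1,2\}$, then $w(v)\ge5-d(v)$ and the term is at most $-d(v)-d_A(v)$. So all terms are non-positive, and those with $d_S(v)\le2$ are negative. If $|S|=1$, the only term is at most $-2$. If $|S|\ge2$, then $S$ spans at most $\frac75(|S|-1)$ edges by Euler's formula, so at least two vertices have $d_S(v)\le2$. In both cases $\varphi(S)\le-2$, a contradiction.
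\end{proof}

Let $G$ be a plane counterexample to Theorem~\ref{t-planar} with as few vertices as possible. It is connected and has minimum degree at least $2$. We always choose partitions with $I$ maximal, so that every vertex of $F$ has a neighbour in $I$. Call a vertex \emph{big} if it has degree at least $5$. The next two reductions come from~\cite{DMP}.

\begin{lemm}\label{l-big}
Every $2$-vertex of $G$ has a big neighbour, and every $3$-vertex has a neighbour of degree at least $3$.
\end{lemm}

\begin{proof}
If a $2$-vertex $v$ has no big neighbour, partition $G-v$. Each neighbour of $v$ in $F$ has at most two neighbours in $F$. Put $v$ in $I$ if both its neighbours are in $F$, and in $F$ otherwise.

If a $3$-vertex $v$ has only neighbours of degree $2$, delete it and its neighbours, and partition the rest. Give each neighbour of $v$ the colour opposite to that of its big neighbour. Put $v$ in $I$ if all three are in $F$, and in $F$ otherwise. In both cases we obtain an $(\cI,\cF_3)$-partition of $G$, a contradiction.
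\end{proof}

\subsection*{Discharging procedure}

Regard $G$ as a frame with $A=\emptyset$ and all weights zero. For a face, let $\ell\ge7$ be its length and $t$ its number of corners at vertices of degree at least $3$. If $G$ has $n_3$ vertices of degree $3$, then Euler's formula gives
\[
\varphi(V(G))=20+\sum_{\text{faces}}(\ell+t-10)-n_3.
\]
Give each face the charge $\ell+t-10$, and each $3$-vertex the charge $-1$. Each $3$-vertex selects an edge to a neighbour of degree at least $3$, and takes $\frac12$ from the face at each of its two corners along that edge.

Suppose that a face pays at $j$ corners. It has at most $t-j$ big corners, so Lemma~\ref{l-big} gives $7\le\ell\le t+2(t-j)$. For integers, this implies $t-3\ge j/2$ unless $t=3$ and $j=1$. In that case equality holds, so both non-paying corners of degree at least $3$ lie between two corners of degree $2$. This is impossible, because the selected edge leads to one of them. So all final charges are non-negative, and $\varphi(V(G))\ge20$.

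Choose $Z\subseteq V(G)$, possibly empty, of least potential. Since $\varphi(\emptyset)=0$, we have $Z\ne V(G)$. By minimality, $G[Z]$ has an $(\cI,\cF_3)$-partition, and we take one with $I$ maximal. By~\eqref{e-outer} and Lemma~\ref{l-frame}, the outer frame of $Z$ can be dismantled. Put the removed vertices back in reverse order. Each goes in $I$ if it has no neighbour in $I$ so far, and in $F$ otherwise.

A vertex put in $F$ has at most one earlier neighbour in $F$, so $G[F]$ is a forest. It has such a neighbour only if it was removed with degree $2$, and then it raised the weight or lowered the capacity of that neighbour. Hence a vertex of $F\setminus Z$ that was removed with degree $j$ and weight $w$ has $j\ge1$, and has at most $(j-1)+w\le3$ neighbours in $F$. A vertex $z\in F\cap Z$ gains no neighbour in $F$ if $d_Z(z)\ge4$. Otherwise it ends with at most $(d_Z(z)-1)+(4-d_Z(z))=3$ of them. So $G$ has an $(\cI,\cF_3)$-partition, and this contradiction proves Theorem~\ref{t-planar}.

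\end{document}
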